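\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\Col}{\mathcal{C}}

\title[Horizons of sub-static spaces]{Sharp inequalities for the horizons of sub-static spaces}
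\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact sub-static spaces with any number of horizons. First, we prove a functional inequality on the boundary, with no assumption on the scalar curvature. It shows that the Chru\'sciel-type inequality of Colombo, Freitas, Mari and Rigoli holds on each horizon separately, and therefore for every real exponent. Next, we compare each horizon with the Schwarzschild--de Sitter horizon having the same normalized surface gravity. This extends the sharp bounds of Borghini and Mazzieri, which concern the horizon of largest surface gravity in a region of a vacuum space. Lastly, we show that in every dimension the total area of the horizons is at most that of the de Sitter horizon, with equality only for de Sitter space.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the area and the curvature of the horizons of a static spacetime
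\[
\hat M=\R\times M,\qquad \hat g=-u^2\,\di t\otimes\di t+g .
\]
If $\hat g$ solves the Einstein equations, the null energy condition on the source amounts to
\begin{equation}\label{substatic}
Q\doteq\Ric-\frac{\Hess u}{u}+\frac{\Delta u}{u}\,g\ \ge\ 0
\end{equation}
on $(M,g)$, see \cite[Section 2]{CFMR}. Vacuum solutions with a cosmological constant have $Q\equiv0$.

\begin{definition}
A \emph{compact sub-static triple} $(M^m,g,u)$ consists of a compact connected Riemannian manifold of dimension $m\ge3$ with $\partial M\ne\emptyset$, and of a function $u\in C^\infty(M)$, positive in the interior $\Mo$ and zero on $\partial M$, such that $Q$ satisfies \eqref{substatic} and extends continuously to $\partial M$.
\end{definition}

The components $\Sigma_1,\dots,\Sigma_l$ of $\partial M$ are the \emph{horizons}. They are totally geodesic, and on $\Sigma_i$ the function $|\nabla u|$ is a positive constant $\kappa_i$, the \emph{surface gravity}. We write $S$ and $S_{\Sigma_i}$ for the scalar curvatures of $M$ and $\Sigma_i$, and we set
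\[
\Lambda\doteq\frac{S-\trace Q}{m-1}=-\frac{\Delta u}{u}.
\]
In vacuum $\Lambda$ is constant and can be scaled to $m$. The basic example is de Sitter space, that is, the unit hemisphere with its height function.

Boucher, Gibbons and Horowitz \cite{BGH} and Shen \cite{Shen} proved that a vacuum triple with $m=3$, $S=6$ and \emph{connected} boundary has $|\partial M|\le4\pi$. Chru\'sciel \cite{Chr} found an integral inequality which allows for several horizons and any dimension. It is the case $Q\equiv0$, $b=1$ of the following result.

\begin{theorem}[Colombo, Freitas, Mari and Rigoli {\cite[Theorem A]{CFMR}}]\label{thm_CFMR}
Let $(M^m,g,u)$ be a compact sub-static triple with $Q\in C^1(M)$ and $S-\trace Q$ constant. If $b\ge-\frac1{m-1}$, then
\begin{equation}\label{ineq_CFMR}
\sum_{i=1}^l\kappa_i^b\int_{\Sigma_i}\Big(S_{\Sigma_i}-\frac{m-2}{m}S-\frac2m\trace Q\Big)\ge0,
\end{equation}
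with equality only if $M$ is a round hemisphere and $Q\equiv0$.
\end{theorem}

Letting $b\to\infty$ isolates the horizons of largest surface gravity, but no admissible $b$ isolates the others. The distinction matters, because vacuum triples with many horizons and different surface gravities are now known to exist, by work of LeFloch and Rozoy \cite{LR} and McCormick \cite{McC}.

Our first result removes both the restriction on $b$ and the constancy of $S-\trace Q$. With $\nu$ the outward unit normal, the Jacobi operator of $\partial M$ is
\[
J=-\Delta_{\partial M}-\Ric(\nu,\nu)=-\Delta_{\partial M}+\tfrac12(S_{\partial M}-S).
\]
We denote by $\lambda_i$ its lowest eigenvalue on $\Sigma_i$. Testing with a constant gives
\begin{equation}\label{rayleigh}
\int_{\Sigma_i}(S_{\Sigma_i}-S)\ge2\lambda_i|\Sigma_i|.
\end{equation}

\begin{theoremletter}\label{thm_A}
Let $(M^m,g,u)$ be a compact sub-static triple. For every $\phi\in C^\infty(\partial M)$,
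\begin{equation}\label{ineq_A}
\sum_{i=1}^l\kappa_i\int_{\Sigma_i}\phi\,J\phi\ \ge\ -\frac{m-1}{m\int_Mu}\Big(\sum_{i=1}^l\kappa_i\int_{\Sigma_i}\phi\Big)^2 .
\end{equation}
In particular, $\partial M$ has Morse index at most one. Equality holds for some locally constant $\phi\not\equiv0$ if and only if
\begin{equation}\label{warped}
g=\frac{\di s^2}{u^2}+r(s)^2g_0,\qquad u=u(s),\qquad r\ \text{affine},
\end{equation}
where either $M$ is a cylinder over a closed manifold $(\Sigma,g_0)$, or $M$ is a ball, $g_0$ is round and $r$ vanishes at the centre. Such a $\phi$ is non-zero on every horizon.
\end{theoremletter}

The family \eqref{warped} contains the Schwarzschild--de Sitter, Reissner--Nordstr\"om--de Sitter and Nariai spaces. To state the consequence for a single horizon, put
\[
w_i=\frac{\kappa_i|\Sigma_i|}{\sum_j\kappa_j|\Sigma_j|}\in(0,1],\qquad
\bar\Lambda=\frac{\int_M\Lambda u}{\int_Mu}.
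\]

\begin{corollary}\label{cor_each}
In a compact sub-static triple, $\bar\Lambda>0$ and every horizon satisfies
\begin{equation}\label{ineq_each}
\lambda_i\ge-\frac{m-1}{m}\,w_i\bar\Lambda .
\end{equation}
If $S-\trace Q$ is constant, then for every $i$
\begin{equation}\label{ineq_each2}
\int_{\Sigma_i}\Big(S_{\Sigma_i}-\frac{m-2}{m}S-\frac2m\trace Q\Big)\ge\frac2m(1-w_i)(S-\trace Q)|\Sigma_i|\ge0,
\end{equation}
and both \eqref{ineq_each} and the first inequality in \eqref{ineq_each2} are strict unless $M$ is a round hemisphere and $Q\equiv0$. Hence Theorem \ref{thm_CFMR} holds for all $b\in\R$.
\end{corollary}

We next look for a bound on one horizon which is attained by all Schwarzschild--de Sitter spaces. For $\rho\in(0,1)$ with $\rho\ne\rho_*\doteq\sqrt{(m-2)/m}$, the space having a horizon of radius $\rho$ is
\begin{equation}\label{SdS}
g=\frac{\di r^2}{f}+r^2g_{\Sph^{m-1}},\qquad u^2=f(r)=1-r^2-2\mu r^{2-m},\qquad 2\mu=\rho^{m-2}(1-\rho^2).
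\end{equation}
The value $\rho_*$ corresponds to the Nariai space, and $\rho=1$ to de Sitter space. Let $k(\rho)$ be the surface gravity of that horizon divided by $\max u$, so that $k(\rho_*)=\sqrt m$ and $k(1)=1$. Then $k:(0,1]\to[1,\infty)$ is a decreasing bijection, see \cite[Section 1.2]{BM}. To each horizon of a compact sub-static triple we attach the radius
\[
\rho_i\doteq k^{-1}\Big(\max\Big\{1,\frac{\kappa_i}{\max_Mu}\Big\}\Big).
\]
Borghini and Mazzieri \cite[Theorems 1.4 and 1.5]{BM} proved inequality \eqref{ineq_B2} below in vacuum, for the horizon of largest surface gravity in a component of $\{u<\max u\}$. They obtained rigidity when that component contains no other horizon. Neither restriction is needed.

\begin{theoremletter}\label{thm_B}
Let $(M^m,g,u)$ be a compact sub-static triple with $S-\trace Q\le m(m-1)$. Then every horizon satisfies
\begin{equation}\label{ineq_B}
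\lambda_i\ge\frac{m-1}{2}\Big(\frac{m-2}{\rho_i^2}-m\Big),
\end{equation}
and consequently
\begin{equation}\label{ineq_B2}
\int_{\Sigma_i}\big(S_{\Sigma_i}-S+m(m-1)\big)\ge\frac{(m-1)(m-2)}{\rho_i^2}\,|\Sigma_i| .
\end{equation}
Equality holds in either one exactly in the following cases:
\begin{itemize}
\item[(i)] $\rho_i=1$, $M$ is the unit hemisphere and $Q\equiv0$;
\item[(ii)] $\rho_i<1$ and, up to scaling $u$, the component of $\{u<\max u\}$ containing $\Sigma_i$ is the corresponding region of the Schwarzschild--de Sitter or Nariai space of horizon radius $\rho_i$, with $g_{\Sph^{m-1}}$ replaced by some metric on $\Sigma_i$.
\end{itemize}
\end{theoremletter}

Our last result is the Boucher--Gibbons--Horowitz bound in all dimensions and without the connectedness assumption.

\begin{theoremletter}\label{thm_C}
Let $(M^m,g,u)$ be a compact sub-static triple with $S-\trace Q\equiv m(m-1)$. Then
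\[
\sum_{i=1}^l\kappa_i|\Sigma_i|\le\big(\min_i\kappa_i\big)\,|\Sph^{m-1}|,\qquad\text{and in particular}\qquad|\partial M|\le|\Sph^{m-1}| .
\]
Equality holds in either inequality if and only if $M$ is the unit hemisphere and $Q\equiv0$.
\end{theoremletter}

Letting $\mu\to0$ in \eqref{SdS} shows that the constant is optimal also among disconnected boundaries. For $m=3$, Theorems \ref{thm_B} and \ref{thm_C} and the Gauss--Bonnet theorem give the following.

\begin{corollary}
If $m=3$ and $S-\trace Q\equiv6$, then
\[
|\Sigma_i|\le2\pi\chi(\Sigma_i)\rho_i^2\le4\pi\rho_i^2\quad\text{for every } i,\qquad\text{and}\qquad\sum_i|\Sigma_i|\le4\pi .
\]
\end{corollary}

We comment on the methods and on related work.
\begin{itemize}
\item Theorem \ref{thm_A} rests on the Reilly-type formula of Li and Xia \cite{LX}, which we apply on the whole of $M$, where the relevant Dirichlet problem has a kernel. Related uses of that formula, on domains with a mean-convex boundary component, are in \cite{KM,FP,BFP}; the last of these also derives a warped product structure from equality. The closest earlier inequality is due to Wang and Wang \cite[Corollary 1.5]{WW}, for vacuum cylinders with pointwise sign conditions on the two horizons. For $m=3$, in vacuum and electrostatic systems, minimal surface methods show that at most one horizon is unstable and that it has index one, see Ambrozio \cite{Amb}, Cruz, Lima and de Sousa \cite{CLS} and de Farias \cite{Far}.

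\item The proof in \cite{BM} is a maximum principle for $|\nabla u|$, which only detects the largest surface gravity. For Theorem \ref{thm_B} we use minimizing geodesics of a conformal metric in which the other horizons lie at infinity. The optical metric $u^{-2}g$ was used in this way by Brendle \cite{Bre} and by Borghini and Fogagnolo \cite{BF}. The new ingredient is an explicit extra factor, depending on $u$, for which the error in the Riccati comparison is a perfect square.

\item For a connected vacuum horizon, the use of Bishop's theorem on the associated Einstein manifold goes back to Gibbons, Hartnoll and Pope \cite{GHP}. That manifold has conical singularities when the surface gravities differ. We work on $M$ with the weighted volume comparison of Qian \cite{Qian}, centred at a point of the horizon of \emph{smallest} surface gravity. A bound for the sum of the black hole and cosmological event horizon areas of four-dimensional spacetimes, under global causal assumptions, is in \cite{MKNI}.

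\item When all the $\kappa_i$ agree and $\Lambda$ is constant, the integrand in \eqref{ineq_CFMR} is pointwise non-negative \cite[Section 4]{CFMR}. We do not know whether this remains true for distinct $\kappa_i$. Nor do we know whether the area bound in Theorem \ref{thm_C} holds assuming only $S-\trace Q\ge m(m-1)$. The cosmic no-hair conjecture of \cite{BGH} is not addressed here.
\end{itemize}

Section 2 collects basic identities and describes the model spaces. Theorems \ref{thm_A}, \ref{thm_B} and \ref{thm_C} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

Let $(M^m,g,u)$ be a compact sub-static triple. Since $Q$ is continuous, $\Hess u=0$ on $\partial M$ and $\Lambda$ is bounded. Hopf's lemma applied to $\Delta u+\Lambda u=0$ gives $\nabla u\ne0$ on $\partial M$. Thus $u$ is a defining function for the boundary, and $\Hess u/u$, $Q$ and $\Lambda$ are automatically smooth on $M$. We shall use
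\begin{equation}\label{basic}
\Ric-\frac{\Hess u}{u}=Q+\Lambda g,\qquad\int_M\Lambda u=\sum_i\kappa_i|\Sigma_i| .
\end{equation}
The second identity shows that $\bar\Lambda>0$. Multiplying $u$ by a positive constant does not change $Q$ or $\Lambda$.

Set $\Delta_u\psi\doteq u^{-1}\diver(u\nabla\psi)$ and $\sigma\doteq u^2$. For any function $F$ of one variable,
\begin{equation}\label{chain}
\Delta_u\ln u=-\Lambda,\qquad\Delta_uF(\sigma)=4(\sigma F')'\,|\nabla u|^2-2\Lambda\sigma F' .
\end{equation}
For a hypersurface with unit normal $n$ we write $A=\nabla n$ for the second fundamental form, $\mathring A$ for its traceless part, $H=\trace A$, and $\psi_n=\langle\nabla\psi,n\rangle$.

We now describe the region of a model space lying between the horizon of radius $\rho\in(0,1)$ and the maximum set of $u$. There $\sigma$ ranges over an interval $[0,\sigma_0)$, one has $2|\nabla u|=W(\sigma)$, and the level sets of $u$ have mean curvature $u\,\eta(\sigma)$ with respect to $\nabla u/|\nabla u|$.

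\begin{example}[\textbf{Schwarzschild--de Sitter}]\label{ex_SdS}
Let $\rho\neq\rho_*$. The function $f$ in \eqref{SdS} has its maximum $\sigma_0$ at $r_0=((m-2)\mu)^{1/m}$. Let $r(\sigma)$ be the inverse of $f$ between $\rho$ and $r_0$, and put $\xi=(r_0/r)^m$. Then
\[
\frac{\di\sigma}{\di r}=2r(\xi-1),\qquad\frac{\di\xi}{\di r}=-\frac{m\xi}{r},\qquad W=2r|\xi-1| .
\]
If $\rho>\rho_*$ (\emph{cosmological} type), then $\xi<1$ and $\eta=-(m-1)/r$. If $\rho<\rho_*$ (\emph{black hole} type), then $\xi>1$ and $\eta=(m-1)/r$.
\end{example}

\begin{example}[\textbf{Nariai}]\label{ex_Nariai}
For $\rho=\rho_*$ the model is $g=\di t^2+\rho_*^2g_{\Sph^{m-1}}$ with $u=\sin(\sqrt m\,t)$. Hence $\sigma_0=1$, $W=2\sqrt{m(1-\sigma)}$ and $\eta=0$.
\end{example}

In all cases, with primes denoting derivatives in $\sigma$,
\begin{equation}\label{model}
WW'=-2m-\eta W,\qquad W(0)=2k(\rho)\sqrt{\sigma_0},\qquad
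\frac{W(0)\eta(0)}{2}=\frac{m-1}{2}\Big(\frac{m-2}{\rho^2}-m\Big)\doteq\lambda(\rho).
\end{equation}

\section{A functional inequality on the boundary}

For $\phi\in C^\infty(M)$ define
\[
B=\Hess\phi-\phi\,\frac{\Hess u}{u},\qquad L\phi=\trace B=\Delta\phi+\Lambda\phi,\qquad X=u\nabla\phi-\phi\nabla u=u^2\nabla(\phi/u).
\]
The symmetric part of $\nabla X$ is $uB$. The next lemma is the formula of Li and Xia \cite{LX} for a boundary made of horizons only. We include its short proof.

\begin{lemma}
For every $\phi\in C^\infty(M)$ we have
\begin{equation}\label{divB}
\diver\big(B-(L\phi)g\big)=u^{-1}Q(X,\cdot)\qquad\text{in }\Mo
\end{equation}
and, if $\mathring B$ is the traceless part of $B$,
\begin{equation}\label{reilly}
\sum_i\kappa_i\int_{\Sigma_i}\phi\,J\phi+\frac{m-1}{m}\int_Mu(L\phi)^2=\int_Mu|\mathring B|^2+\int_M\frac{Q(X,X)}{u}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\phi/u$. Apply the Ricci identity $\diver(\Hess v-(\Delta v)g)=\Ric(\nabla v,\cdot)$ to $v=\phi$ and to $v=u$. This gives
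\[
\diver\big(B-(L\phi)g\big)=\Ric(\nabla\phi-\psi\nabla u,\cdot)-\big(\Hess u-(\Delta u)g\big)(\nabla\psi,\cdot),
\]
which is \eqref{divB} because $\nabla\phi-\psi\nabla u=X/u$ and $\nabla\psi=X/u^2$. The left-hand side is smooth on $M$. Taking $\phi=1$ we recover the fact, observed in \cite{CFMR}, that $Q(\nu,\cdot)=0$ on $\partial M$.

By \eqref{divB}, the smooth vector field $V=B(X,\cdot)^\sharp-(L\phi)X$ satisfies
\[
\diver V=u\big(|B|^2-(L\phi)^2\big)+\frac{Q(X,X)}{u}.
\]
On $\Sigma_i$ we have $X=\kappa_i\phi\,\nu$. Moreover, the trace of $\Hess u/u$ on $T\Sigma_i$ equals $Q(\nu,\nu)-\Ric(\nu,\nu)=-\Ric(\nu,\nu)$. Since $\Sigma_i$ is totally geodesic,
\[
\langle V,\nu\rangle=-\kappa_i\phi\,\trace_{\Sigma_i}B=\kappa_i\,\phi\,J\phi .
\]
The divergence theorem gives \eqref{reilly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
\textbf{Step 1}: the inequality. Given $\phi\in C^\infty(\partial M)$, let
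\[
c=\Big(\int_Mu\Big)^{-1}\sum_i\kappa_i\int_{\Sigma_i}\phi .
\]
By Green's formula, every smooth extension $\phi_0$ of $\phi$ satisfies $\int_Mu\,L\phi_0=c\int_Mu$. The Dirichlet kernel of $L$ is spanned by $u$, because $Lu=0$ and $u>0$ in $\Mo$. By the Fredholm alternative, $\phi$ has a smooth extension with $L\phi=c$. For this extension \eqref{reilly} gives \eqref{ineq_A}.

In particular, the form $\sum_i\kappa_i\int_{\Sigma_i}\phi J\phi$ is non-negative on a hyperplane. It has the same index as $J$, as one sees by rescaling $\phi$ on each horizon.

\smallskip
\noindent\textbf{Step 2}: necessary conditions for equality. Suppose that equality holds with $\phi=c_i$ on $\Sigma_i$, the constants $c_i$ not all zero. Then $B=\frac cmg$, that is,
\begin{equation}\label{conformal}
\mathcal L_Xg=\frac{2c}{m}\,u\,g .
\end{equation}
If some $c_j$ vanished, then $B$ would vanish on $T\Sigma_j$, so $c=0$ and $X$ would be a Killing field. Both $X$ and $\nabla X$ would vanish on $\Sigma_j$, so $X\equiv0$. This contradicts $X=\kappa_ic_i\nu$ on $\Sigma_i$. Hence every $c_i$ is non-zero, and $\psi=\phi/u$ is proper on $\Mo$.

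The metric $\bar g=u^{-2}g$ is complete on $\Mo$, and $X$ is the $\bar g$-gradient of $\psi$. By \eqref{conformal}, the $\bar g$-Hessian of $\psi$ is a multiple of $\bar g$. Tashiro's theorem \cite{Tas} states that a complete non-compact manifold carrying such a non-constant function has the form
\[
\bar g=\di\varrho^2+\psi'(\varrho)^2g_0,\qquad\psi=\psi(\varrho),
\]
either on a product $\R\times\Sigma$, or in polar coordinates around the only critical point of $\psi$, in which case $g_0$ is round. Here $\Sigma$ is compact since $\psi$ is proper. Changing the sign of $\phi$ if needed, we assume $\psi'>0$.

Put $r=|X|_g=u\psi'$, so that $g=u^2\di\varrho^2+r^2g_0$ and $X=\psi'\partial_\varrho$. The part of \eqref{conformal} tangent to the fibres reads
\[
\partial_\varrho r=\frac cm\,u^2,\qquad\text{that is,}\qquad\partial_\varrho\frac1r=-\frac{c}{m\,\psi'(\varrho)^2}.
\]
As $\varrho\to+\infty$ we approach a single horizon $\Sigma_j$, and $r$ tends to the constant $\kappa_j|c_j|$. Therefore $r$ depends only on $\varrho$, and so does $u=r/\psi'$. With $\di s=u^2\di\varrho$ we obtain \eqref{warped}, where $\di r/\di s=c/m$.

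\smallskip
\noindent\textbf{Step 3}: the converse. Assume \eqref{warped}, and let $t$ be the arclength parameter, $\di t=\di s/u$. The field $X=r\partial_t$ satisfies $\nabla X=\frac{\di r}{\di s}\,u\,g$, and $X=u^2\nabla\psi$ with $\psi=\int ru^{-2}\,\di t$. Near a horizon $\{t=0\}$ we have $u=\pm\kappa_it+O(t^3)$ and $r=r|_{t=0}+O(t^2)$. So $\psi$ is a non-zero multiple of $1/t$ plus a smooth function. Hence $\phi=u\psi$ is smooth on $M$, and it is a non-zero constant on each horizon. Its tensor $B$ is a constant multiple of $g$, so $Q(X,\cdot)=0$ by \eqref{divB}. Then \eqref{reilly} gives equality in \eqref{ineq_A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_each}]
Let $\phi$ be a first eigenfunction of $J$ on $\Sigma_i$, extended by zero on the other horizons. From \eqref{ineq_A}, the Cauchy--Schwarz inequality and \eqref{basic},
\[
\lambda_i\ge-\frac{m-1}{m}\,\frac{\kappa_i|\Sigma_i|}{\int_Mu}=-\frac{m-1}{m}\,w_i\bar\Lambda .
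\]
If $\Lambda$ is constant, this and \eqref{rayleigh} give \eqref{ineq_each2}.

Equality in \eqref{ineq_each} forces $\phi$ to be constant on $\Sigma_i$ and to give equality in \eqref{ineq_A}. By Theorem \ref{thm_A} there is no other horizon, so $M$ is a ball. After scaling $u$, we have $g=u^{-2}\di r^2+r^2g_{\Sph^{m-1}}$, with $u=1$ at the centre by smoothness. The equation $\Delta u=-\Lambda u$ becomes $\partial_r(r^{m-1}\partial_ru^2)=-2\Lambda r^{m-1}$. For constant $\Lambda$ this gives $u^2=1-\Lambda r^2/m$, so $M$ is a round hemisphere and $Q\equiv0$.
\end{proof}

\section{Comparison with the Schwarzschild--de Sitter horizons}

Throughout this section we assume $\Lambda\le m$ and fix one of the models of Section 2. Primes denote derivatives in $\sigma$, and functions of $\sigma\in[0,\sigma_0)$ are regarded as functions on $\{u^2<\sigma_0\}\subset M$. We shall measure distances in the metric $\tilde g=Z^2u^{-2}g$, where
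\[
Z=\begin{cases}
r\,\dfrac{m-1+\xi}{m-1}&\text{for the cosmological type},\\[8pt]
r^{m-1}\,\dfrac{1+(m-1)\xi}{m-1}&\text{for the black hole type},\\[8pt]
1&\text{for the Nariai model}.
\end{cases}
\]
We also set $\Theta_0\doteq Z\eta+Z'W$. The reason for this choice of $Z$ is the following identity.

\begin{lemma}\label{lem_square}
We have $Z>0$, $Z'\le0$ and $Z''\le0$, and there is a function $\alpha(\sigma)\ge0$ such that
\begin{equation}\label{square}
\Theta_0'\,p-Z''p^2+2mZ'+\frac{(\Theta_0-Z'p)^2}{(m-1)Z}=\alpha\,(p-W)^2\qquad\forall\,p\in\R .
\end{equation}
Except for the Nariai model, $Z'<0$ and $\alpha>0$.
\end{lemma}

\begin{proof}
For the Nariai model every term vanishes. Otherwise, write the left-hand side as $\alpha p^2+\alpha_1p+\alpha_0$, with
\[
\alpha=\frac{(Z')^2}{(m-1)Z}-Z'',\qquad\alpha_1=\Theta_0'-\frac{2\Theta_0Z'}{(m-1)Z},\qquad\alpha_0=2mZ'+\frac{\Theta_0^2}{(m-1)Z}.
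\]
For the cosmological type, Example \ref{ex_SdS} gives
\[
Z'=-\frac1{2r},\qquad Z''=-\frac{1}{4r^3(1-\xi)},\qquad\Theta_0=-m .
\]
Hence, with $E=m/(m-1+\xi)$,
\[
\alpha=\frac{E}{4r^3(1-\xi)},\qquad\alpha_1=-\frac{E}{r^2},\qquad\alpha_0=\frac{(1-\xi)E}{r}.
\]
For the black hole type,
\[
Z'=-\frac{r^{m-3}}{2},\quad Z''=-\frac{(m-3)r^{m-5}}{4(\xi-1)},\quad\Theta_0=r^{m-2}\big(2+(m-2)\xi\big),\quad\Theta_0'=-(m-2)r^{m-4}.
\]
Hence, with $E=\dfrac{(m-2)^2\xi+m-4}{1+(m-1)\xi}$, which is positive because $\xi>1$ and $m\ge3$,
\[
\alpha=\frac{r^{m-5}E}{4(\xi-1)},\qquad\alpha_1=-r^{m-4}E,\qquad\alpha_0=r^{m-3}(\xi-1)E .
\]
In both cases $\alpha>0$, $\alpha_1=-2\alpha W$ and $\alpha_0=\alpha W^2$.
\end{proof}

For a hypersurface $\Gamma\subset\{0<u^2<\sigma_0\}$ with unit normal $n$, define
\begin{equation}\label{def_D}
\Theta\doteq\frac{ZH}{u}+2Z'u_n,\qquad D\doteq\Theta_0-\Theta .
\end{equation}
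Thus $D=0$ on the level sets of $u$ in the model. Suppose now that $\beta$ is a smooth local solution of
\begin{equation}\label{eikonal}
|\nabla\beta|=Z/u,
\end{equation}
that is, a $\tilde g$-distance function. We evaluate \eqref{def_D} on its level sets, with $n=\nabla\beta/|\nabla\beta|$. Then $\Delta_u\beta=\Theta$. A dot will denote the derivative $u^{-1}\partial_n$, and $\nabla^\top$ the gradient along the level sets.

\begin{lemma}\label{lem_riccati}
Let $\ell=\ln Z$ and $p=\dot\sigma=2u_n$. Then
\begin{equation}\label{riccati}
\begin{split}
\dot D+\frac{2(\Theta_0-Z'p)}{(m-1)Z}\,D
&=\alpha(p-W)^2+\frac{D^2}{(m-1)Z}-2(m-\Lambda)Z'\\
&\quad+\frac Z\sigma\Big(|\mathring A|^2+Q(n,n)-4(\sigma\ell')'|\nabla^\top u|^2\Big),
\end{split}
\end{equation}
and every term on the right is non-negative. In particular, the conditions $D\ge0$ and $D>0$ are preserved along the flow of $\nabla\beta$.
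\end{lemma}

\begin{proof}
Let $h=|\nabla\beta|=Z/u$. By \eqref{basic}, the Bochner formula for $\Delta_u$ reads
\[
\tfrac12\Delta_uh^2=|\Hess\beta|^2+h\,\Theta_n+h^2\big(Q(n,n)+\Lambda+u_n^2/u^2\big).
\]
We have $\frac12\Delta_uh^2=h^2\Delta_u\ln h+2|\nabla h|^2$ and $|\Hess\beta|^2=2|\nabla h|^2-h_n^2+h^2|A|^2$. Also $\Delta_u\ln h=\Delta_u\ell+\Lambda$ by \eqref{chain}. Therefore
\[
\frac{\Theta_n}{h}=\Delta_u\ell+\ell_n^2-2\ell_n\frac{u_n}{u}-|A|^2-Q(n,n).
\]
Now use \eqref{chain} for $\Delta_u\ell$, together with
\[
\frac{\Theta_n}{h}=\frac{\sigma\dot\Theta}{Z},\qquad\ell_n=u\ell'p,\qquad4|\nabla u|^2=p^2+4|\nabla^\top u|^2,\qquad H=\frac uZ(\Theta-Z'p).
\]
The result is
\[
\dot\Theta=Z''p^2-2\Lambda Z'-\frac{(\Theta-Z'p)^2}{(m-1)Z}-\frac Z\sigma\Big(|\mathring A|^2+Q(n,n)-4(\sigma\ell')'|\nabla^\top u|^2\Big).
\]
Subtracting this from $\dot\Theta_0=\Theta_0'p$ and using \eqref{square} gives \eqref{riccati}. The signs follow from Lemma \ref{lem_square}, which implies $\ell'\le0$ and $\ell''\le0$.
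\end{proof}

We compare $\beta$ with the $\tilde g$-distance function of the model. Let $q=Z/W$, and let $\beta_0(\sigma)$ be a primitive of $q/\sigma$. It is increasing, and $\beta_0-q(0)\ln\sigma$ is smooth at $\sigma=0$. By \eqref{model} we have $W^2q'-2mq=\Theta_0$. So \eqref{chain} shows that $v\doteq\beta-\beta_0(u^2)$ satisfies
\begin{equation}\label{eq_v}
\Delta_uv=-D-2(m-\Lambda)q+\big(W^2-4|\nabla u|^2\big)q' .
\end{equation}
We also note that
\begin{equation}\label{grad_v}
v_n=\frac Zu\Big(1-\frac{2u_n}{W}\Big),\qquad
W^2-4|\nabla u|^2=\frac{\sigma}{q^2}|\nabla v|^2+\frac2q\langle\nabla\sigma,\nabla v\rangle .
\end{equation}
The second identity follows from $|\nabla\beta|^2=q^2W^2/\sigma$ and $\nabla\beta_0=q\nabla\sigma/\sigma$.

The next proposition is the global part of the argument.

\begin{proposition}\label{prop_barrier}
Assume $u^2\le\sigma_0$ on $M$. Let $\Gamma\subset\{0<u^2<\sigma_0\}$ be a closed hypersurface that bounds a collar $\Col$ together with one horizon, and let $n$ point out of $\Col$. Then the following cannot both hold:
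\begin{itemize}
\item[(a)] $D>0$ on $\Gamma$;
\item[(b)] $2u_n>W$ at some maximum point of $u|_\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that both hold. They persist when $u$ is replaced by $(1-\delta)u$ with $\delta>0$ small, so we may assume $u^2<\sigma_0$ on all of $M$. Then $\tilde g$ is a complete metric on $M'=(\Mo\setminus\Col)\cup\Gamma$. Let $d$ be the $\tilde g$-distance from $\Gamma$ in $M'$.

The function $d-\beta_0(u^2)$ tends to $+\infty$ at the other horizons, so it attains its minimum on $M'$ at some point $x$. Its minimum over $\Gamma$ is attained at the point in (b), where its derivative along $n$ is negative by \eqref{grad_v}. Hence $x\notin\Gamma$. Let $\gamma$ be a minimizing $\tilde g$-geodesic from $\Gamma$ to $x$.

We claim that $x$ is not a focal point of $\Gamma$ along $\gamma$. Among the curves in $M'$ that start on $\Gamma$ and have a free endpoint, $\gamma$ minimizes the $\tilde g$-length minus the value of $\beta_0(u^2)$ at the endpoint. The second variation on normal fields $Y$ is the quadratic form
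\[
I(Y,Y)-\Hess_{\tilde g}\big(\beta_0(u^2)\big)(Y(x),Y(x))\ \ge\ 0,
\]
where $I$ is the index form of $\Gamma$ along $\gamma$. The form vanishes on any $\Gamma$-Jacobi field $Y$ with $Y(x)=0$, so such a field lies in its kernel. Then the covariant derivative of $Y$ vanishes at $x$ as well, and $Y\equiv0$. This proves the claim.

By minimality, $\gamma$ has no earlier focal point. The normal exponential map of $\Gamma$ therefore defines a smooth solution $\beta$ of \eqref{eikonal} near $\gamma$, with $\beta=0$ on $\Gamma$, $\beta\ge d$, and $\beta=d$ along $\gamma$. By (a) and Lemma \ref{lem_riccati}, $D(x)>0$. On the other hand, $v=\beta-\beta_0(u^2)$ has a local minimum at $x$. There $2|\nabla u|=W$ by \eqref{grad_v}, so \eqref{eq_v} gives
\[
0\le\Delta_uv(x)\le-D(x)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Inequality \eqref{ineq_B2} follows from \eqref{ineq_B} and \eqref{rayleigh}, and equality in \eqref{ineq_B2} implies equality in \eqref{ineq_B}. In cases (i) and (ii) we have $-\Ric(\nu,\nu)\equiv\lambda(\rho_i)$ on $\Sigma_i$, so both are equalities.

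If $\rho_i=1$, then \eqref{ineq_each} and $\bar\Lambda\le m$ give $\lambda_i\ge-(m-1)$, which is \eqref{ineq_B}. Equality forces $\Lambda\equiv m$, and then (i) holds by Corollary \ref{cor_each}.

Let now $\rho=\rho_i<1$, and write $\Sigma=\Sigma_i$, $\kappa=\kappa_i$. Take the model of horizon radius $\rho$, and scale $u$ so that $\max u^2=\sigma_0$. Then $2\kappa=W(0)$. We assume
\[
\lambda_i\le\lambda(\rho)=\kappa\,\eta(0),
\]
and we show that equality and (ii) follow.

\smallskip
\noindent\textbf{Step 1}: a distance function from the horizon. Let $\varphi>0$ be a first eigenfunction of $J$ on $\Sigma$. As in the construction of geodesic defining functions by Graham and Lee \cite{GL}, we look for a solution of \eqref{eikonal} near $\Sigma$ of the form
\[
\beta=\frac{Z(0)}{\kappa}(\ln u+\zeta),\qquad\zeta|_\Sigma=-\ln\varphi .
\]
The equation for $\zeta$ is
\[
2\langle\nabla u,\nabla\zeta\rangle+u|\nabla\zeta|^2=\frac1u\Big(\frac{\kappa^2Z^2}{Z(0)^2}-|\nabla u|^2\Big).
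\]
The right-hand side is smooth up to $\Sigma$, and $\Sigma$ is non-characteristic. So there is a smooth solution near $\Sigma$.

The level sets $\{ue^\zeta=\kappa\varepsilon\}$ of $\beta$ are normal graphs over $\Sigma$ of height $\varepsilon\varphi+O(\varepsilon^2)$, depending smoothly on $\varepsilon$. On them
\[
H=\varepsilon J\varphi+O(\varepsilon^2),\qquad u=\kappa\varepsilon\varphi+O(\varepsilon^2),\qquad u_n=\kappa+O(\varepsilon).
\]
Hence $H/u\to\lambda_i/\kappa$, and
\begin{equation}\label{D_limit}
D\to\frac{Z(0)}{\kappa}\big(\lambda(\rho)-\lambda_i\big)\ge0\qquad\text{at }\Sigma .
\end{equation}
Call a compact collar $\Col\subset\{u^2<\sigma_0\}$ of $\Sigma$ \emph{admissible} if $\beta$ extends to $\Col\setminus\Sigma$ as a smooth solution of \eqref{eikonal} and the outer boundary $\Gamma$ of $\Col$ is a level set of $\beta$. The flow lines of $\nabla\beta$ run from $\Sigma$ to $\Gamma$ and have finite $g$-length. By \eqref{D_limit} and Lemma \ref{lem_riccati}, $D\ge0$ on $\Col$.

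\smallskip
\noindent\textbf{Step 2}: $v=\beta-\beta_0(u^2)$ is constant on every admissible collar. Since $2q(0)=Z(0)/\kappa$, the function $v$ is smooth up to $\Sigma$. By \eqref{eq_v} and \eqref{grad_v}, there is a constant $C>0$ such that
\[
\diver(uq^{-2}\nabla v)\le C\,uq^{-2}|\nabla v|^2 .
\]
Hence $z=e^{-Cv}$ satisfies $\diver(uq^{-2}\nabla z)\ge0$. Test this with $(z-\max_\Gamma z)_+$. There is no boundary term on $\Sigma$, because $u=0$ there, and we get $z\le\max_\Gamma z$ on $\Col$.

Suppose that $v$ is not constant. By the strong maximum principle and Hopf's lemma, $v_n<0$ at all minimum points of $v|_\Gamma$. In view of \eqref{grad_v}, this means that
\begin{equation}\label{all_max}
2u_n>W\qquad\text{at all maximum points of }u|_\Gamma .
\end{equation}
We contradict Proposition \ref{prop_barrier}, treating two cases.

Assume first that $\rho\ne\rho_*$. If $D\equiv0$ on $\Gamma$, then $D\equiv0$ on $\Col$, since positivity propagates forward. As $\alpha>0$ and $(\sigma\ell')'<0$, identity \eqref{riccati} then gives $2u_n=W$ and $\nabla^\top u=0$. This means $\nabla v=0$, which we have excluded. Therefore $K=\Gamma\cap\{D=0\}$ is a proper closed subset of the connected manifold $\Gamma$.

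Choose $\vartheta\in C^\infty(\Gamma)$ with no critical point in $K$, for instance a Morse function whose critical points have been moved into $\Gamma\setminus K$. Under a normal variation of $\Gamma$ with speed $\psi$, the derivative of $D$ is $\frac Zu\Delta_\Gamma\psi$ plus terms of order at most one in $\psi$. For $\psi=e^{N\vartheta}$ with $N$ large, this is positive on $K$. A small such variation therefore has $D>0$ everywhere, and it still satisfies \eqref{all_max}. This contradicts Proposition \ref{prop_barrier}.

Assume next that $\rho=\rho_*$. Here $\max u=1$, and $D\ge0$ means that $H\le0$ on $\Gamma$. Consider the black hole models whose radius increases to $\rho_*$, and mark their data with a hat. We have $\hat\sigma_0\to0$, and we put $\hat u=\sqrt{\hat\sigma_0}\,u$. Uniformly on $\Gamma$,
\[
\hat\Theta_0\to m\rho_*^{m-2}>0,\qquad\hat\Theta\le2\hat Z'\hat u_n\to0,\qquad\frac{\hat W(\hat u^2)}{\sqrt{\hat\sigma_0}}\to2\sqrt{m(1-u^2)} .
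\]
The last limit holds because $f$ has second derivative $-2m$ at its maximum. By \eqref{all_max}, for radii close to $\rho_*$ the triple $(M,g,\hat u)$ satisfies (a) and (b) of Proposition \ref{prop_barrier}, again a contradiction.

\smallskip
\noindent\textbf{Step 3}: conclusion. On an admissible collar $v$ is constant. So the level sets of $\beta$ are level sets of $u$, and $2|\nabla u|=W$. Then \eqref{eq_v} gives $D\equiv0$ and $\Lambda\equiv m$ on the collar, and $\lambda_i=\lambda(\rho)$ by \eqref{D_limit}. This proves \eqref{ineq_B}.

Moreover, $D\equiv0$ means $H=u\eta$, and \eqref{riccati} gives $\mathring A=0$. Integrating $A=\frac{u\eta}{m-1}g$ along the flow of $\nabla u$, we find on the collar
\[
g=\frac{\di r^2}{f}+r^2g_0,\quad u^2=f(r)\quad(\rho\neq\rho_*),\qquad\quad g=\di t^2+\rho_*^2g_0,\quad u=\sin(\sqrt m\,t)\quad(\rho=\rho_*),
\]
for some metric $g_0$ on $\Sigma$.

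Let $\sigma_1$ be the supremum of the values of $u^2$ on admissible collars, and suppose that $\sigma_1<\sigma_0$. Then $|\nabla u|=W/2$ stays away from zero, so the collars extend up to a regular component of $\{u^2=\sigma_1\}$. The function $\beta$ extends slightly beyond it as a $\tilde g$-distance function. This produces a larger admissible collar, on which $u^2$ exceeds $\sigma_1$, a contradiction. Hence $\sigma_1=\sigma_0$. The union of the admissible collars is then open and closed in $\{u^2<\sigma_0\}$, and (ii) holds.
\end{proof}

\section{The total area of the horizons}

If $\Lambda\ge m$, then by \eqref{basic} the weighted manifold $(M,g,u\,\di x)$ has the Bakry--\'Emery curvature bound of the unit sphere of dimension $m+1$. Its density vanishes linearly on $\partial M$, so small balls centred at a point of $\Sigma_i$ have weighted volume of order $\kappa_i\,t^{m+1}$. This makes the volume comparison sharp at such a point.

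\begin{proposition}\label{prop_bishop}
Let $(M^m,g,u)$ be a compact sub-static triple with $\Lambda\ge m$. Then
\[
m\int_Mu\le\kappa_i\,|\Sph^{m-1}|\qquad\text{for every } i,
\]
with equality if and only if $M$ is the unit hemisphere and $Q\equiv0$.
\end{proposition}

\begin{proof}
Fix $o\in\Sigma_i$, and let $U$ be the open hemisphere of unit vectors $\theta\in T_oM$ with $\theta_m\doteq-\langle\theta,\nu\rangle>0$.

Since $\partial M$ is totally geodesic, the metric on the double of $M$ is $C^2$. By reflection, a shortest curve in $M$ is also a shortest curve in the double, so it is a geodesic. A geodesic tangent to $\partial M$ stays in $\partial M$. Hence every point of $\Mo$ is reached from $o$ by a minimizing geodesic $\gamma_\theta$, with $\theta\in U$, that does not meet $\partial M$ again.

Let $c(\theta)$ be the supremum of the times up to which $\gamma_\theta$ is minimizing and stays in $\Mo$. Let $j(t,\theta)$ be the Jacobian of polar coordinates at $o$. Then
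\[
\int_Mu\le\int_U\int_0^{c(\theta)}u\,j\,\di t\,\di\theta .
\]
For $0<t<c(\theta)$ put $y=(uj)^{1/m}$, and let primes now denote derivatives in $t$. The geodesic spheres have $H=j'/j$ and $H'=-|A|^2-\Ric(\gamma_\theta',\gamma_\theta')$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bishop}
m\Big(\frac{y'}{y}\Big)'=-|A|^2-\Big(\frac{u'}{u}\Big)^2-Q(\gamma_\theta',\gamma_\theta')-\Lambda\le-m\Big(\frac{y'}{y}\Big)^2-m .
\end{equation}
Thus $y''+y\le0$. The function $y$ is smooth at $t=0$, with $y(0)=0$ and $y'(0)=(\kappa_i\theta_m)^{1/m}$. Sturm comparison gives $c(\theta)\le\pi$ and $uj\le\kappa_i\theta_m\sin^mt$. Therefore
\[
\int_Mu\le\kappa_i\int_U\int_0^\pi\theta_m\sin^mt\,\di t\,\di\theta=\kappa_i\,\frac{|\Sph^{m-1}|}{m}.
\]
Indeed, the last double integral is the integral of the height function over the unit hemisphere, which is computed by \eqref{basic}.

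Suppose that equality holds. For almost every $\theta$, and then by continuity for every $\theta\in U$, we have $c(\theta)=\pi$ and equality in \eqref{bishop}. This forces $u'/u=\cot t$ and $A=(\cot t)\,g$ on the geodesic spheres. Hence $\Mo=(0,\pi)\times U$ in polar coordinates, with
\[
g=\di t^2+\sin^2t\,g_{\Sph^{m-1}},\qquad u=\kappa_i\theta_m\sin t .
\]
This is the unit hemisphere with a multiple of its height function, for which $Q\equiv0$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Here $\Lambda\equiv m$. Apply Proposition \ref{prop_bishop} to a horizon of smallest surface gravity and use \eqref{basic}:
\[
\big(\min_i\kappa_i\big)|\partial M|\le\sum_i\kappa_i|\Sigma_i|=m\int_Mu\le\big(\min_i\kappa_i\big)|\Sph^{m-1}| .
\]
Equality in either inequality of the theorem gives equality in Proposition \ref{prop_bishop}.
\end{proof}

\begin{remark}
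The bound $c(\theta)\le\pi$ also holds on the universal cover of $M$, which is therefore compact. Applying Theorem \ref{thm_C} to it gives $|\partial M|\le|\Sph^{m-1}|/|\pi_1(M)|$. If one assumes only $\Lambda\ge m$, the same proof yields $|\partial M|\le(\bar\Lambda/m)\,|\Sph^{m-1}|$.
\end{remark}

\end{document}
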